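\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{\hspace{\parindent}Theorem}
\newtheorem{lem}[thm]{\hspace{\parindent}Lemma}
\newtheorem{defn}[thm]{\hspace{\parindent}Definition}

\newcommand{\nrm}[1]{\| #1 \|}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Eventual Regularity by an Energy Estimate]{Eventual Regularity for the Supercritical Quasi-Geostrophic Equation by a Single Energy Estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{D}, Dabkowski proved that a solution of the supercritical SQG, or of a more general active scalar equation, cannot develop a singularity once it has stayed smooth for long enough. Kiselev \cite{K} and Coti Zelati and Vicol \cite{CZV} later treated the SQG by pointwise maximum principles. We prove the general theorem with one $L^2$ energy estimate. We cap the Sobolev weight $|n|^s$ at a frequency $N$ and let $N$ travel from $1$ to $\infty$ in finite time, which turns smallness in $L^2$ into smallness in $H^s$. The estimate needs only the mean value theorem and the Cauchy--Schwarz inequality, and no regularity criterion is invoked.
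\end{abstract}

\maketitle

\section{Introduction}

All functions in this paper are real valued and live on the torus $\T^d=\R^d/2\pi\Z^d$, which we give total measure $1$. The equation under study is
\begin{equation}
\left\{ \begin{array}{l}
\theta_t = (R\theta \cdot \nabla) \theta - (-\Delta)^{\al/2} \theta\\
\theta(x,0)= \theta_0(x)
\end{array}\right., \label{SQG}
\end{equation}
where $\al>0$ and $R$ takes smooth functions to smooth divergence free vector fields. Writing $f=\sum_{n\in\Z^d}\wh f(n)e^{in\cdot x}$, we have $\nrm{\nabla^kf}_2^2=\sum_n|n|^{2k}|\wh f(n)|^2$, and $(-\Delta)^{\al/2}$ multiplies $\wh f(n)$ by $|n|^\al$. The surface quasi-geostrophic equation (SQG) is the case $d=2$, $R=R^\perp$, where $R^\perp$ multiplies $\wh f(n)$ by $i(-n_2,n_1)/|n|$ and annihilates constants.

For the critical power $\al=1$, global regularity of the SQG is due to Kiselev, Nazarov, and Volberg \cite{KNV} and to Caffarelli and Vasseur \cite{CV}. In the supercritical range $\al<1$ it is known that solutions are eventually regular. Silvestre \cite{S} proved this for $\al$ near $1$ by De Giorgi iteration. Dabkowski \cite{D} reached every $\al\in(0,1)$, and a general operator $R$, by evolving a class of test functions dual to the H\"older spaces. In \cite{K}, Kiselev gave a proof for the SQG with time dependent moduli of continuity. The shortest proof known to us is that of Coti Zelati and Vicol \cite{CZV}, who apply the maximum principle to weighted finite differences. It uses nonlinear lower bounds for the fractional Laplacian and pointwise estimates based on the Riesz kernel; Caselli \cite{C} recently streamlined these estimates in the critical case. The proofs in \cite{S,D,K,CZV} all produce a bound in $C^\beta$ with $\beta>1-\al$. Each then needs a second theorem, such as that of Constantin and Wu \cite{CW}, to get from this bound to smoothness.

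Our proof stays in $L^2$ throughout, and the inequality that gives regularization also continues the solution. We will prove the following.

\begin{thm}\label{main}
Let $\al>0$, and let $\sigma$ be the least integer greater than $d/2+1$. Suppose that $R0$ is a constant vector field and that, for every integer $k\geq0$, there is $C_k>0$ such that
\begin{equation}
\nrm{\nabla^k(Rf-Rg)}_2\leq C_k\nrm{\nabla^k(f-g)}_2 \label{hyp}
\end{equation}
for all smooth $f$ and $g$. Then there is $\ep=\ep(d,C_0,C_\sigma)>0$ with the following property. Let $M\geq\nrm{\theta_0}_2$, for instance $M=\nrm{\theta_0}_\infty$, and put
$$T=\log^+(M/\ep)+2\sigma/\al.$$
Every solution $\theta\in C^\infty(\T^d\times[0,T])$ of \eqref{SQG} extends to a solution in $C^1([0,\infty);C^\infty(\T^d))$. If $R$ is linear or affine, the extension belongs to $C^\infty(\T^d\times[0,\infty))$.
\end{thm}

The operator $R^\perp$ is linear and satisfies \eqref{hyp} with $C_k=1$, so we obtain

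\begin{thm}[Eventual Regularity for the SQG]
There is an absolute constant $\ep>0$ such that, for every $\al>0$, a solution of the SQG that is smooth up to the time $\log^+(\nrm{\theta_0}_\infty/\ep)+6/\al$ extends to a solution in $C^\infty(\T^2\times[0,\infty))$.
\end{thm}

Theorem 1 of \cite{D} assumes \eqref{hyp} in every $L^p$, $1<p<\infty$, together with the bounds $\nrm{\nabla Rf}_\infty\leq C(\gamma)\nrm{\nabla f}_{C^\gamma}$, $\gamma>0$. Taking $p=2$ and $f=0$ gives our hypotheses. For linear and affine $R$ we reach the conclusion stated there. The wording of \cite{D} also admits nonlinear $R$. For such $R$, smoothness has to be understood in the space variable, as in Theorem \ref{main}, since an example in Section \ref{remarks} shows that $\theta_{tt}$ need not exist.

Several of our ingredients have a history. Regularity passes from large scales to small ones in \cite{S} and \cite{D}, and our length $1/N(t)$ obeys the differential equation used for the shrinking scale in \cite{K} and \cite{CZV}. Symmetrizing an energy whose Fourier weight bends at a frequency $N$ is the device of the $I$-method \cite{CKSTT}. Letting the dissipation pay for a growing Fourier weight goes back to Foias and Temam \cite{FT}. Lemma \ref{transport} is the classical $H^s$ commutator estimate when $N=\infty$. For finite $N$ it is a close relative of the energy flux bounds in \cite{CCFS} and in \cite[Proposition 3.1]{L}; Luo \cite{L} iterates the latter over shrinking time intervals to obtain a regularity criterion for the Navier--Stokes equations. Our contribution is the observation that, with a moving cap, these ideas close into one differential inequality that proves the whole theorem.

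\section{Truncating the Sobolev Norm}

\begin{defn}
For $1\leq N\leq\infty$ and an integer $s\geq1$, let $|n|_N=\min(|n|,N)$ and
$$[f]_{s,N}=\Big(\sum_{n\in\Z^d}|n|_N^{2s}\,|\wh f(n)|^2\Big)^{1/2}.$$
Here $f$ may be scalar or vector valued.
\end{defn}

This seminorm vanishes on constants. It increases with $N$, from $[f]_{s,1}=\nrm{f-\wh f(0)}_2$ to $[f]_{s,\infty}=\nrm{\nabla^sf}_2$, and it is at most $N^s\nrm{f}_2$. Let $P_N$ denote the projection onto the frequencies $|n|\leq N$.

\begin{lem}\label{velocity}
For all smooth $f$ we have $[Rf]_{s,N}\leq(C_0+C_s)[f]_{s,N}$.
\end{lem}

\proof Let $g=P_Nf$. Since $R0$ is constant, \eqref{hyp} gives
$$[Rf]_{s,N}\leq[Rg-R0]_{s,N}+[Rf-Rg]_{s,N}\leq C_s\nrm{\nabla^sg}_2+C_0N^s\nrm{f-g}_2,$$
where the last term is absent if $N=\infty$. Both $\nrm{\nabla^sg}_2$ and $N^s\nrm{f-g}_2$ are at most $[f]_{s,N}$. \qed

\section{Evolution of the Truncated Norm}

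Theorem \ref{main} will follow from the next inequality, whose constant is independent of $N$.

\begin{lem}[Norm Evolution]\label{evolution}
For each integer $s\geq1$ there is a constant $K_s=K_s(d,C_0,C_s,C_\sigma)>0$ with the following property. Let $\theta\in C^1(J;C^\infty(\T^d))$ solve the equation in \eqref{SQG} on a time interval $J$. Let $N=N(t)\geq1$ either be identically $\infty$ or solve
\begin{equation}
N'=\frac{N^{1+\al}}{2s} \label{ode}
\end{equation}
on $J$. Then $E(t)=[\theta(\cdot,t)]_{s,N(t)}^2$ is continuous and piecewise $C^1$, and
\begin{equation}
E'\leq\big(K_s[\theta]_{\sigma,N}-1\big)E. \label{key}
\end{equation}
The same is true if $\theta=P_m\theta$ solves the Galerkin equation
\begin{equation}
\theta_t=P_m\big((R\theta\cdot\nabla)\theta\big)-(-\Delta)^{\al/2}\theta. \label{galerkin}
\end{equation}
\end{lem}

\proof On a compact subinterval of $J$, the equality $N(t)=|n|$ can hold at only finitely many times. Away from these times we may differentiate $E$ term by term, because $\wh\theta$ and $\wh{\theta_t}$ decay rapidly. We get $E'=I+II$, where
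$$I=2s\frac{N'}{N}\sum_{|n|>N}|n|_N^{2s}|\wh\theta(n)|^2-2\sum_n|n|^\al|n|_N^{2s}|\wh\theta(n)|^2$$
is the \emph{linear part} (its first term is absent if $N=\infty$), and
$$II=2B(R\theta,\theta),\qquad B(u,f)=\sum_n|n|_N^{2s}\,\wh{u\cdot\nabla f}(n)\,\overline{\wh f(n)},$$
is the \emph{transport part}. Equation \eqref{galerkin} leads to the same formula, since then $\wh\theta(n)=0$ for $|n|>m$. We estimate $I$ and $II$ in the next two sections.

\section{Moving the Cap: The Linear Part}

By \eqref{ode}, $2sN'/N=N^\al\leq|n|^\al$ whenever $|n|>N$. Raising the cap therefore costs at most half of the dissipation. Since $|n|\geq1$ for $n\neq0$,
\begin{equation}
I\leq-\sum_n|n|^\al|n|_N^{2s}|\wh\theta(n)|^2\leq-E. \label{linear}
\end{equation}

\section{Cancellation Above the Cap: The Transport Part}

Transport by a divergence free field conserves the $L^2$ norm, and our weight is constant above the cap. Hence an exchange between two frequencies above the cap does not affect $E$. The next lemma makes use of this. Put
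$$A(f)=\sum_{|j|<N}|j|\,|\wh f(j)|.$$

\begin{lem}[Truncated Commutator]\label{transport}
If $u$ and $f$ are smooth and $u$ is divergence free, then
$$|B(u,f)|\leq s2^s\big(A(u)[f]_{s,N}+A(f)[u]_{s,N}\big)[f]_{s,N}.$$
\end{lem}

\proof Since $f$ is real,
$$B(u,f)=i\sum_{k+l+n=0}|n|_N^{2s}\,(\wh u(k)\cdot l)\,\wh f(l)\wh f(n).$$
From $\wh u(k)\cdot k=0$ we get $\wh u(k)\cdot l=-\wh u(k)\cdot n$, so $(\wh u(k)\cdot l)\wh f(l)\wh f(n)$ changes sign when $l$ and $n$ are exchanged. The terms with $|l|=|n|$ thus cancel, and pairing the others gives
\begin{equation}
B(u,f)=i\sum_{\substack{k+l+n=0\\ |l|<|n|}}\big(|n|_N^{2s}-|l|_N^{2s}\big)(\wh u(k)\cdot l)\,\wh f(l)\wh f(n). \label{sym}
\end{equation}
The terms with $|l|\geq N$ vanish. In each remaining term, let $j$ be the shorter and $h$ the longer of $k$ and $l$, breaking ties arbitrarily. Then $|j|\leq|l|<N$, and so $|k|_N|l|=|j|\,|h|_N$. The triangle inequality $|n|_N\leq|k|_N+|l|_N$ gives both $|n|_N-|l|_N\leq|k|_N$ and $|n|_N\leq2|h|_N$. By the mean value theorem,
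$$0\leq\big(|n|_N^{2s}-|l|_N^{2s}\big)|l|\leq2s\,|n|_N^{2s-1}|k|_N|l|\leq s2^s\,|j|\,|h|_N^s\,|n|_N^s.$$
Insert this in \eqref{sym}, fix $j$, and apply the Cauchy--Schwarz inequality to the sum over $h$, with $n=-j-h$. The terms with $j=k$ contribute at most $s2^sA(u)[f]_{s,N}^2$, and those with $j=l$ at most $s2^sA(f)[u]_{s,N}[f]_{s,N}$. \qed

\vspace{.1in}

Because $2\sigma-2>d$, the number $c_d=(\sum_{j\neq0}|j|^{2-2\sigma})^{1/2}$ is finite, and the Cauchy--Schwarz inequality gives $A(f)\leq c_d[f]_{\sigma,N}$. Lemmas \ref{velocity} and \ref{transport} now yield
$$|II|\leq K_s[\theta]_{\sigma,N}\,E,\qquad K_s=s2^{s+1}c_d\,(2C_0+C_s+C_\sigma).$$
Adding \eqref{linear} completes the proof of the Norm Evolution Lemma. \qed

\section{The Proof of Theorem 1}\label{proof}

Let $\ep=1/(2K_\sigma)$. For $s=\sigma$, inequality \eqref{key} reads $E'\leq(K_\sigma\sqrt E-1)E$, so $E$ does not increase while $E\leq4\ep^2$. Consequently, in the setting of the Norm Evolution Lemma,
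\begin{equation}
\text{once $[\theta]_{\sigma,N}\leq\ep$, this bound persists at all later times in $J$.} \label{trap}
\end{equation}

First we wait until the $L^2$ norm is small. Since $R\theta$ is divergence free, the mean $\wh\theta(0)$ is constant and
$$\frac{d}{dt}\nrm{\theta-\wh\theta(0)}_2^2=-2\sum_n|n|^\al|\wh\theta(n)|^2\leq-2\nrm{\theta-\wh\theta(0)}_2^2.$$
Hence $[\theta(\cdot,T_0)]_{\sigma,1}\leq e^{-T_0}M\leq\ep$ at the time $T_0=\log^+(M/\ep)$.

Next we raise the cap. On $[T_0,T)$ let
$$N(t)=\Big(\frac{\al(T-t)}{2\sigma}\Big)^{-1/\al}.$$
This function solves \eqref{ode} with $s=\sigma$, equals $1$ at $T_0$, and tends to $\infty$ as $t\to T$. By \eqref{trap}, $[\theta(\cdot,t)]_{\sigma,N(t)}\leq\ep$ on $[T_0,T)$. Letting $t\to T$, Fatou's lemma gives
\begin{equation}
\nrm{\nabla^\sigma\theta(\cdot,T)}_2\leq\ep. \label{small}
\end{equation}

Finally we continue the solution. Let $\theta^m$ solve \eqref{galerkin} for $t\geq T$, starting from $P_m\theta(\cdot,T)$. This is a finite system of ordinary differential equations, and its right hand side is locally Lipschitz by \eqref{hyp} with $k=0$. The mean of $\theta^m$ is constant, and \eqref{small} and \eqref{trap} with $N=\infty$ give $\nrm{\nabla^\sigma\theta^m}_2\leq\ep$. So $\theta^m$ exists for all $t\geq T$. Applying \eqref{key} with $N=\infty$ and arbitrary $s$, we find
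$$\nrm{\nabla^s\theta^m(\cdot,t)}_2^2\leq e^{K_s\ep(t-T)}\nrm{\nabla^s\theta(\cdot,T)}_2^2.$$
Thus on bounded time intervals $\theta^m$ is bounded in every $H^s$, uniformly in $m$. By \eqref{galerkin} and \eqref{hyp}, so is $\theta^m_t$. The theorems of Rellich and Arzel\`a--Ascoli give a subsequence that converges in $C([T,T'];H^s)$ for all $s$ and $T'$. Since $R$ is Lipschitz on each $H^s$, we may pass to the limit in the time integrated form of \eqref{galerkin}.

Extending $\theta$ past $T$ by this limit, we obtain a function in $C([0,\infty);H^s)$, for every $s$, such that
$$\theta(\cdot,t)=\theta_0+\int_0^t\big((R\theta\cdot\nabla)\theta-(-\Delta)^{\al/2}\theta\big)\,d\tau,\qquad t\geq0.$$
The integrand is continuous in every $H^s$, so $\theta$ is a solution in $C^1([0,\infty);C^\infty(\T^d))$. Suppose that $R$ is affine and that $\theta\in C^r([0,\infty);H^s)$ for all $s$. Then the integrand has the same regularity, so $\theta\in C^{r+1}([0,\infty);H^s)$ for all $s$. By induction, $\theta\in C^\infty(\T^d\times[0,\infty))$. \qed

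\section{Concluding Remarks}\label{remarks}

For nonlinear $R$, the time regularity in Theorem \ref{main} cannot be raised to $C^2$. Let $v=(1,0,\dots,0)$ and
$$Rf=\big(|\wh f(v)|-|\wh f(2v)|\big)_+\,v.$$
This field is constant in $x$, and $|Rf-Rg|\leq2\nrm{f-g}_1$, so all the hypotheses of \cite{D} hold. Take $\theta_0=a\cos x_1+(1-a)\cos2x_1$ with $0<a<1/2$, so that $\nrm{\theta_0}_\infty=1$. Writing $R\theta=X'(t)v$ with $X(0)=0$, we see that \eqref{SQG} is equivalent to
$$\wh\theta(n,t)=e^{-|n|^\al t+in_1X(t)}\,\wh{\theta_0}(n),\qquad X'(t)=\tfrac12\big(ae^{-t}-(1-a)e^{-2^\al t}\big)_+.$$
The solution is smooth before $t_a=(2^\al-1)^{-1}\log\frac{1-a}{a}$. At $t_a$ the function $X'$ has a corner, so $\theta$ is not twice differentiable in time there. Since $t_a\to\infty$ as $a\to0$, no waiting time depending on $\nrm{\theta_0}_\infty$ excludes this.

The Norm Evolution Lemma also covers the viscosity solutions discussed in \cite{D}. Let $\theta^\nu$ be a global smooth solution of \eqref{SQG} with $\nu\Delta\theta$, $\nu>0$, added to the right hand side. The new term contributes a nonpositive amount to $E'$, so \eqref{small} and \eqref{trap} give $\nrm{\nabla^\sigma\theta^\nu}_2\leq\ep$ for $t\geq T$. Given $s\geq1$, $t>T$, and $0<\tau\leq\min(t-T,2s/\al)$, apply \eqref{key} on $[t-\tau,t)$ with the solution of \eqref{ode} that becomes infinite at $t$. The result is
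$$\nrm{\nabla^s\theta^\nu(\cdot,t)}_2\leq e^{K_s\ep\tau/2}\Big(\frac{2s}{\al\tau}\Big)^{s/\al}M,$$
uniformly in $\nu$. By the compactness argument of Section \ref{proof}, every weak limit of $\theta^\nu$ as $\nu\to0$ is, for $t>T$, a classical solution with the regularity stated in Theorem \ref{main}.

\begin{thebibliography}{CKSTT}

\bibitem{CV} Caffarelli, L. and Vasseur, A.;
\emph{Drift diffusion equations with fractional diffusion and the quasi-geostrophic equation}, Ann. of Math. \textbf{171} (2010), 1903--1930

\bibitem{C} Caselli, M.;
\emph{Global regularity of critical SQG via a pointwise Leibniz commutator formula}, arXiv:2608.24375

\bibitem{CCFS} Cheskidov, A., Constantin, P., Friedlander, S., and Shvydkoy, R.;
\emph{Energy conservation and Onsager's conjecture for the Euler equations}, Nonlinearity \textbf{21} (2008), 1233--1252

\bibitem{CKSTT} Colliander, J., Keel, M., Staffilani, G., Takaoka, H., and Tao, T.;
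\emph{Almost conservation laws and global rough solutions to a nonlinear Schr\"odinger equation}, Math. Res. Lett. \textbf{9} (2002), 659--682

\bibitem{CW} Constantin, P. and Wu, J.;
\emph{Regularity of H\"older continuous solutions of the supercritical quasi-geostrophic equation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{25} (2008), 1103--1110

\bibitem{CZV} Coti Zelati, M. and Vicol, V.;
\emph{On the global regularity for the supercritical SQG equation}, Indiana Univ. Math. J. \textbf{65} (2016), 535--552

\bibitem{D} Dabkowski, M.;
\emph{Eventual regularity of the solutions to the supercritical dissipative quasi-geostrophic equation}, Geom. Funct. Anal. \textbf{21} (2011), 1--13; arXiv:1007.2970

\bibitem{FT} Foias, C. and Temam, R.;
\emph{Gevrey class regularity for the solutions of the Navier--Stokes equations}, J. Funct. Anal. \textbf{87} (1989), 359--369

\bibitem{K} Kiselev, A.;
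\emph{Nonlocal maximum principles for active scalars}, Adv. Math. \textbf{227} (2011), 1806--1826

\bibitem{KNV} Kiselev, A., Nazarov, F., and Volberg, A.;
\emph{Global well-posedness for the critical 2D dissipative quasi-geostrophic equation}, Invent. Math. \textbf{167} (2007), 445--453

\bibitem{L} Luo, X.;
\emph{A Beale--Kato--Majda criterion with optimal frequency and temporal localization}, arXiv:1803.05569

\bibitem{S} Silvestre, L.;
\emph{Eventual regularization for the slightly supercritical quasi-geostrophic equation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{27} (2010), 693--704

\end{thebibliography}
\end{document}
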